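\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[height=22cm,width=16cm,hmarginratio={1:1}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\J}{\mathcal J}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cor}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[BKP integrability in GSE correlators]{BKP integrability in GSE correlators and a Witten--Kontsevich theorem for Klein surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Witten--Kontsevich theorem, the KdV hierarchy governs the volumes of moduli spaces of metric ribbon graphs. We extend this theorem to surfaces that need not be orientable. The volumes then depend on a parameter $b$ that weights non-orientability. We prove that they obey the BKP equation in Witten's variables exactly when $b=0,1,-\frac12$, and that this equation determines them. The case $b=0$ is equivalent to the Witten--Kontsevich theorem. For $b=1$, where all surfaces have equal weight, we also obtain a Pfaffian formula for all $n$-point functions and the whole BKP hierarchy. The proof uses the edge limit of GSE (Gaussian symplectic ensemble) correlators.
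\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s1}

The Kadomtsev--Petviashvili equation of type B, or {\it BKP equation}, is
\beq\label{bkp}
F_{111111}+30F_{11}F_{1111}+60F_{11}^3-5F_{1113}-30F_{11}F_{13}-5F_{33}+9F_{15}=0,
\eeq
where a subscript $k$ means $\p/\p T_k$. It is the first member of the {\it BKP hierarchy} \cite{DJKM}, an infinite system of bilinear equations for $\tau=e^F$ in the variables $T=(T_1,T_3,T_5,\dots)$.

Witten \cite{Wi} conjectured, and Kontsevich \cite{Ko} proved, that the generating series of the numbers $\int_{\overline{\mathcal M}_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}$ solves the Korteweg--de Vries (KdV) hierarchy. Yang \cite{Y} recently derived this theorem from the Toda integrability of GUE correlators and Okounkov's limit formula \cite{O00}. Through Kontsevich's main identity, it is a theorem about trivalent maps on {\it orientable} surfaces. Our aim is to remove the assumption of orientability.

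Let $g\in\frac12\ZZ_{\ge0}$ and $n\ge1$, with $\chi:=2g-2+n>0$. A {\it map of type $(g,n)$} is a map with $n$ labelled faces on a closed connected surface, orientable or not, of Euler characteristic $2-2g$. Its automorphisms act on flags and fix the labels; they may reverse orientation. Given edge lengths $\ell$, let $L_a(\ell)$ be the perimeter of the $a$th face. The {\it volumes} $V_{g,n}(L_1,\dots,L_n)$ are defined by requiring, for test functions $\varphi$,
\beq\label{defV}
\int_{\RR_{>0}^n}V_{g,n}\,\varphi\,dL
=\sum_{G}\frac{2^{\chi+1}}{|\Aut G|}\int_{\RR_{>0}^{E(G)}}\rho_G(\ell;b)\,\varphi(L(\ell))\,d\ell .
\eeq
Here $G$ runs over the trivalent maps of type $(g,n)$, and $\rho_G(\ell;b)$ is the measure of non-orientability of Chidambaram, Garcia-Failde, Giacchetto and Osuga \cite{CGGO}. Our $V_{g,n}$ is twice theirs, and a recursion that characterizes it is recalled in Section~\ref{s2}.

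At $b=0$ the weight $\rho_G$ is the indicator of orientability, and Kontsevich's identity gives $V_{g,n}=\int_{\overline{\mathcal M}_{g,n}}\exp(\frac12\sum L_a^2\psi_a)$ for integer $g$. At $b=1$ the weight is identically $1$, so the moduli spaces of non-orientable Klein surfaces contribute as well. We put $\alpha:=1+b$.

Define the {\it $n$-point functions} by
\beq\label{defQ}
Q_g(x_1,\dots,x_n):=\int_{\RR_{>0}^n}V_{g,n}(L)\prod_{a=1}^n\frac{L_a}{x_a}e^{-L_a^2/2x_a}\,dL_a,\qquad x_a>0,
\eeq
and, in the unstable cases, by
\beq\label{unst}
Q_0(x)=\frac1{x^2},\qquad Q_{1/2}(x)=b\sqrt{\frac{\pi}{8x}},\qquad Q_0(x_1,x_2)=\frac1{x_1+x_2}.
\eeq
They are homogeneous of degree $3g-3+n$. At $b=0$ they are Witten's $n$-point functions. For $b\ne0$ the stable ones need not be polynomials. For instance,
\beq\label{Qhalf}
Q_{1/2}(x_1,x_2)=b\sqrt{\frac\pi8}\,\Bigl(\sqrt{x_1}+\sqrt{x_2}-\sqrt{\frac{x_1x_2}{x_1+x_2}}\Bigr).
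\eeq

We therefore expand in some variables only. For a finite nonempty set $I$ of positive integers, write $x_I=(x_a)_{a\in I}$ and $|x_I|=\sum_{a\in I}x_a$, and set
\[
\langle\tau_{d_1}\cdots\tau_{d_k};x_I\rangle_g:=[y_k^{d_k}]\cdots[y_1^{d_1}]\,Q_g(y_1,\dots,y_k,x_I).
\]
The expansion is in powers of $\sqrt{y_1}$ first, then of $\sqrt{y_2}$, and so on. Lemmas \ref{analytic} and~\ref{vir} justify it in all cases that we use. Let $s_1,s_2,\dots$ be commuting variables with $s_a^2=0$, let $s_I=\prod_{a\in I}s_a$, and put
\[
Q:=\sum_{g}\sum_{I\ne\emptyset}\e^{2g}Q_g(x_I)s_I,\qquad
\cor{\tau_{d_1}\cdots\tau_{d_k}}:=\sum_{g}\sum_{I\ne\emptyset}\e^{2g}\langle\tau_{d_1}\cdots\tau_{d_k};x_I\rangle_g\,s_I .
\]
Thus $\tau_d$ plays the role of the derivative in Witten's variable $t_d$.

After an arbitrary rescaling of $F,T_1,T_3,T_5$, equation \eqref{bkp} for these correlators takes the form
\begin{align}
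&p^2\e^4\cor{\tau_0^6}+30pq\,\e^2\cor{\tau_0^2}\cor{\tau_0^4}+60q^2\cor{\tau_0^2}^3-60p\,\e^2\cor{\tau_0^3\tau_1}\label{main}\\
&\qquad-360q\cor{\tau_0^2}\cor{\tau_0\tau_1}-720\cor{\tau_1^2}+r\cor{\tau_0\tau_2}=0\nn
\end{align}
with constants $p,q,r$. Let the operators $X$, $\chi$, $\Delta$ act on the coefficient of $\e^{2g}s_I$ by
\[
X=|x_I|,\qquad \chi=2g-2+|I|,\qquad \Delta=\sum_{a\in I}\Bigl(4x_a\p_{x_a}^2+4\p_{x_a}-\frac1{x_a}\Bigr).
\]
Call a family of symmetric functions $\widetilde Q_g(x_1,\dots,x_n)$ {\it admissible} if:
\begin{itemize}
\item each is real-analytic on $\RR_{>0}^n$ and homogeneous of degree $3g-3+n$;
\item $\widetilde Q_0(x)$ and $\widetilde Q_{1/2}(x)$ are as in \eqref{unst};
\item for $n\ge2$, each is analytic in $(\sqrt{x_1},x_2,\dots,x_n)$ near $x_1=0$ and has no term linear in $\sqrt{x_1}$.
\end{itemize}

\begin{theorem}\label{thm1}
{\rm (i)} Equation \eqref{main} holds for some constants $p,q,r$ if and only if $b\in\{0,1,-\frac12\}$. In these three cases it holds with $r=2160$ and with $(p,q)=(1,1)$, $(4,2)$, $(1,2)$, respectively.

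{\rm (ii)} In these three cases, $Q$ is the unique admissible solution of
\begin{align}
144\bigl(5\chi(\chi-2)-X\Delta\bigr)Q={}&p^2\e^4X^6Q-12\e^2X^3\bigl(5p(\chi+3)-6\alpha\bigr)Q\label{closed}\\
&+30pq\,\e^2(X^2Q)(X^4Q)+60q^2(X^2Q)^3\nn\\
&-72\,(X^2Q)\cdot\bigl(X(5q(\chi+1)-2)Q\bigr).\nn
\end{align}
\end{theorem}

For $b=1$ and $\e^2=1$, equation \eqref{main} is exactly \eqref{bkp} with $F=Q/2$ and $T_{2d+1}=t_d/(2d+1)!!$. These are the same times in which the Witten--Kontsevich series is a KdV tau-function. The case $b=0$ is equivalent to Witten's conjecture (Remark~\ref{remW}), and we deduce it from \cite{Ko} and Alexandrov's theorem \cite{Al}. The new statements are those for $b\ne0$.

The second theorem supplies the remaining equations of the hierarchy. For $z=(z_1,\dots,z_{2m})$ put
\[
\theta_k=\sum_i z_i^k,\qquad \Psi(z)=\prod_{i<j}\frac{z_i-z_j}{z_i+z_j},\qquad \Phi=\Psi e^{\theta_3/6},\qquad \Phi_T=\Phi\, e^{\sum_{k\,\rm odd}T_k\theta_k}.
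\]
For $y\in\RR_{>0}^m$, substitute $z_{2j-1}=\frac{y_j}2-{\rm i}v_j$ and $z_{2j}=\frac{y_j}2+{\rm i}v_j$, and set
\[
\J_y(\varphi):=\int_{\RR^m}\varphi(z)\prod_{j=1}^m\Bigl(\frac1{z_{2j-1}}-\frac1{z_{2j}}\Bigr)\frac{dv_j}{16\pi}.
\]
Summing over the partitions of $I$ into nonempty blocks, define
\beq\label{deftau}
\tau(T):=1+\sum_{I\ne\emptyset}s_I\sum_{\{I_1,\dots,I_m\}}\J_{(|x_{I_1}|,\dots,|x_{I_m}|)}(\Phi_T).
\eeq
For $k\ge-1$, let $A_k$ act on the coefficient of $s_I$ by $\sum_{a\in I}x_a\p_{x_a}^{k+1}$.

\begin{theorem}\label{thm2}
Let $b=1$.

{\rm (i)} We have
\beq\label{pf}
\log\tau(0)=\frac12\sum_{I\ne\emptyset}s_I\prod_{a\in I}\sqrt{\frac{x_a}{2\pi}}\;\sum_g(-1)^{2g}Q_g(x_I),
\eeq
where the sums over $g$ converge absolutely and locally uniformly for $\operatorname{Re}x_a>0$.

{\rm (ii)} The series $\tau(T)$ is a tau-function of the BKP hierarchy.

{\rm (iii)} Every Taylor coefficient of $\tau(T)$ at $T=0$ is obtained by applying to $\tau(0)$ a noncommutative polynomial in $A_{-1},A_0,A_1,\dots$ with rational coefficients. Hence every equation of the BKP hierarchy is a closed relation among the functions $Q_g$.
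\end{theorem}

We do not claim that the higher times of $\tau(T)$ insert $\tau_3,\tau_4,\dots$. Nor do we interpret the volumes for $b\neq0$ as intersection numbers, a question raised in \cite{CGGO}.

Virasoro-type recursions for the non-orientable volumes are known \cite{St,CGGO}. To my knowledge, no integrable equation for them was known. At finite size, orthogonal and symplectic matrix integrals solve the Pfaff lattice, or ``large BKP'' hierarchy \cite{AvM,vdL}, which was applied to maps in \cite{Ca,BCD}. That is a different system: it has even times and couples different matrix sizes. For double-scaling limits of these integrals see \cite{BN}.

The proof builds on several earlier ideas. Formula \eqref{pf} is the analogue of Okounkov's formula \cite{O02} for Witten's $n$-point functions, and we follow his route through the edge of the spectrum. The moment method at the edge is due to Soshnikov \cite{So} and Okounkov \cite{O00}; another topological expansion of the edge statistics is in \cite{Xu}. Viewing a Fredholm determinant as a continuous soliton, and eliminating times by symmetries, is the method of Adler, Shiota and van Moerbeke \cite{ASvM}. A link between BKP and Pfaffian point processes appears in \cite{WL}. Relation \eqref{closed} plays the part of the KdV relations for $n$-point functions in \cite{LX,Y}.

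\smallskip
\noindent{\bf Organization of the paper.} Section~\ref{s2} states the known results that we use. Section~\ref{s3} treats the insertions $\tau_0,\tau_1,\tau_2$. Section~\ref{s4} proves \eqref{pf}, and Section~\ref{s5} completes the proofs of both theorems.

\section{Review of refined volumes, BKP hierarchy and GSE correlators}\label{s2}

\subsection{The refined volumes}
The following facts are from \cite[Sections 1.1 and 1.3]{CGGO}. The function $V_{g,n}$ is symmetric, continuous and homogeneous of degree $6g-6+2n$. It is a polynomial on each of finitely many polyhedral cones covering $\RR_{\ge0}^n$. It is determined by
\beq\label{init}
V_{0,3}=1,\qquad V_{\frac12,2}=\frac b2\max(L_1,L_2),\qquad V_{1,1}=\frac{\alpha+5b^2}{48}L_1^2
\eeq
and the following recursion, valid for $|I|=n\ge0$ and $2g-2+n>0$:
\begin{align}
LV_{g,n+1}(L,L_I)={}&\frac12\sum_{a\in I}\int u\,R(L,L_a,u)\,V_{g,n}(u,L_{I\setminus a})\,du\label{rec}\\
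&+\frac{bL}2\int u\,[L-u]_+V_{g-\frac12,n+1}(u,L_I)\,du\nn\\
&+\frac12\iint uv\,[L-u-v]_+\Bigl(\alpha V_{g-1,n+2}(u,v,L_I)\nn\\
&\qquad+\sum_{\substack{g_1+g_2=g\\ J\sqcup J'=I}}V_{g_1,|J|+1}(u,L_J)V_{g_2,|J'|+1}(v,L_{J'})\Bigr)du\,dv.\nn
\end{align}
The integrals are over $(0,\infty)$, unstable terms are omitted, $[t]_+=\max(t,0)$, and
\[
R(L,L',u)=[L+L'-u]_+-[L'-L-u]_++[L-L'-u]_+ .
\]
One step of \eqref{rec} gives $V_{\frac32,1}=b(17\alpha+30b^2)L^5/11520$. Writing $Q_g(x)=c_gx^{3g-2}$, we get
\beq\label{cg}
c_0=1,\quad c_{1/2}=b\sqrt{\frac\pi8},\quad c_1=\frac{\alpha+5b^2}{24},\quad c_{3/2}=\frac{17\alpha+30b^2}{384}\,c_{1/2}.
\eeq
Induction with \eqref{init} and \eqref{rec} also gives
\beq\label{dual}
Q_g|_{b=-1/2}=(-\tfrac12)^{2g}\,Q_g|_{b=1}.
\eeq

\subsection{Tau-functions for the BKP hierarchy}
A {\it BKP tau-function} is a solution of
\[
\operatorname{Res}_\zeta\; e^{\sum_{k\,\rm odd}(T_k-T'_k)\zeta^k}\,\tau(T-2[\zeta^{-1}])\,\tau(T'+2[\zeta^{-1}])\,\frac{d\zeta}\zeta=\tau(T)\tau(T'),
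\]
where $[t]=(t,t^3/3,t^5/5,\dots)$. Expansion in $T-T'$ turns this into a list of Hirota equations $H(D)\,\tau\cdot\tau=0$ with constant coefficients. The first nontrivial one has $H=D_1^6-5D_1^3D_3-5D_3^2+9D_1D_5$, and it is \eqref{bkp} for $F=\log\tau$.

We use two families of solutions. First, by \cite{DJKM}, the multi-soliton function
\beq\label{soliton}
\sum_{J\subset\{1,\dots,m\}}\Phi_T\bigl((z_{2j-1},z_{2j})_{j\in J}\bigr)\prod_{j\in J}a_j
\eeq
is a BKP tau-function for all constants $a_j$. Second, by \cite{Al}, if $\tau(T)$ is a KdV tau-function in the standard KP times, then $\tau(T/2)$ is a BKP tau-function. We also need Schur's identity $\Psi=\operatorname{Pf}\bigl(\frac{z_i-z_j}{z_i+z_j}\bigr)$.

\subsection{GSE correlators}
Let $\lambda_1,\dots,\lambda_N$ have density proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^4e^{-N\sum\lambda_i^2}$. By the quaternionic Wick rule \cite{MW,BP}, for $i_1,\dots,i_n\ge1$ the joint cumulant of the power sums $\sum_j\lambda_j^{i_1},\dots,\sum_j\lambda_j^{i_n}$ equals
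\beq\label{wick}
\sum_g(-1)^{2g}(2N)^{2-2g-n}\sum_M\frac{i_1\cdots i_n}{|\Aut M|}.
\eeq
Here $M$ runs over the maps of type $(g,n)$ with face degrees $i_1,\dots,i_n$.

Put $\sigma=(4N)^{1/3}$ and $\tilde\lambda=\sigma^2(\lambda-2)/2$. Tracy and Widom \cite[Section III]{TW} proved that the matrix kernel of the points $\tilde\lambda_j$ converges in trace norm on every half-line $(s,\infty)$. Consequently, joint moments of linear statistics with continuous compactly supported test functions converge to those of the point process with correlation functions
\beq\label{rho}
\varrho_m(\lambda_1,\dots,\lambda_m)=\operatorname{Pf}\left[\begin{pmatrix}\p_1\p_2K&\p_1K\\ \p_2K&K\end{pmatrix}(\lambda_i,\lambda_j)\right]_{i,j=1}^m .
\eeq
The kernel is
\beq\label{kernel}
K(\lambda,\mu)=\iint\frac{z-w}{4zw(z+w)}\,e^{(z^3+w^3)/6-\lambda z-\mu w}\frac{dz\,dw}{(2\pi{\rm i})^2},
\eeq
with both contours vertical lines in the right half-plane. In the notation of \cite{TW}, $K(\lambda,\mu)=\frac12IS(2^{1/3}\lambda,2^{1/3}\mu)$. The form \eqref{kernel} follows from the contour integral for the Airy function, as in \cite[Lemma 2.7]{BBCS}.

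\section{The first three insertions}\label{s3}

In this section $b$ is arbitrary.

\begin{lemma}\label{analytic}
For $n\ge2$, the function $Q_g(x_1,\dots,x_n)$ is analytic in $(\sqrt{x_1},x_2,\dots,x_n)$ near $\{0\}\times\RR_{>0}^{n-1}$.
\end{lemma}

\begin{proof}
The unstable case is clear. Otherwise, divide $\RR_{\ge0}^n$ into simplicial cones on which $V_{g,n}$ is a polynomial. On a cone with generators $w_1,\dots,w_n$ write $L=\sum t_jw_j$. Put $\eta=\sqrt{x_1}$, and replace $t_j$ by $\eta t_j$ whenever $w_j$ has positive first coordinate. There is at least one such $j$, so the Jacobian cancels the factor $\eta^{-1}$ coming from $L_1/x_1$.

The integrand of \eqref{defQ} becomes a polynomial in $t$ times $e^{-S(t)}$, where $S$ is a quadratic form. Both are holomorphic in $(\eta,x_2,\dots,x_n)$. At $\eta=0$ the form $S$ is positive on $\RR_{\ge0}^n\setminus\{0\}$. Hence $\operatorname{Re}S(t)\ge c|t|^2$ on $\RR_{\ge0}^n$ for all nearby complex parameters, and the integral is holomorphic.
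\end{proof}

The next lemma contains the string equation, the dilaton equation and the next Virasoro constraint.

\begin{lemma}\label{vir}
Coefficientwise, as $y\to0$,
\begin{align}
\sum_{g}\sum_{I\ne\emptyset}\e^{2g}Q_g(y,x_I)s_I={}&XQ+y\,\chi Q+\tfrac12c_{1/2}\,\e\,y^{3/2}XQ\label{expand}\\
&+\frac{y^2}{15}\Bigl(\Delta Q+\frac\alpha2\e^2X^2Q+\frac12(XQ)^2\Bigr)+o(y^2).\nn
\end{align}
\end{lemma}

\begin{proof}
For $(g,|I|)=(0,1),(0,2),(\frac12,1)$ this is read off from \eqref{unst}, \eqref{Qhalf} and $Q_0(y,x_1,x_2)=1$. In all other cases \eqref{rec} applies. Let $W_g(L;x_I)$ and $W_g(u,v;x_I)$ be the volumes with the transform \eqref{defQ} applied to the variables $L_I$ only. They are continuous and of polynomial growth. Integration by parts gives
\[
\int_0^\infty\frac{L'}xe^{-L'^2/2x}R(L,L',u)\,dL'
=\int_{u-L}^{u+L}e^{-v^2/2x}dv+2\int_0^\infty v\,[L-u-v]_+\frac{e^{-v^2/2x}}x\,dv .
\]
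Transform \eqref{rec} and divide by $L$. The second integral above joins the last sum in \eqref{rec}, once we allow there the factor $W_0(v;x):=e^{-v^2/2x}/x$. Three contributions to $W_g(L;x_I)$ remain.

The first comes from $\int_{u-L}^{u+L}$. Since $x^{-1/2}e^{-u^2/2x}$ is annihilated by $\p_u^2-2\p_x$, it equals
\beq\label{Rterm}
\sum_{j\ge0}\frac{L^{2j}}{(2j+1)!}\sum_{a\in I}\sqrt{x_a}\,(2\p_{x_a})^j\bigl(\sqrt{x_a}\,Q_g(x_I)\bigr).
\eeq
For $j=0,1,2$ the inner sum is $XQ_g$, $3\chi Q_g$, $\Delta Q_g$, respectively.

The other two contributions are $O(L^3)$. Therefore
\[
W_g(L;x_I)=|x_I|Q_g(x_I)+O(L^2).
\]
This also holds in the three initial cases. Applying it twice gives $W_{g-1}(0,0;x_I)=|x_I|^2Q_{g-1}(x_I)$. Moreover $V_{g,1}(0)=0$ for $g\ge1$.

The second contribution is thus $\frac b{12}L^3|x_I|Q_{g-1/2}(x_I)+O(L^5)$. As $\iint uv[L-u-v]_+\,du\,dv=L^5/120$, the third is, up to $o(L^4)$, the coefficient of $\e^{2g}s_I$ in
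\[
\frac{L^4}{240}\bigl(\alpha\e^2X^2Q+(XQ)^2\bigr).
\]
Finally, the transform in $L$ sends $1,L^2,L^3,L^4$ to $1,\,2y,\,3\sqrt{\pi/2}\,y^{3/2},\,8y^2$. It sends the remainder to $o(y^2)$.
\end{proof}

By Lemmas \ref{analytic} and \ref{vir}, the family $Q_g$ is admissible.

\begin{lemma}\label{equiv}
For $r=2160$ and any $p,q$, equation \eqref{main} is equivalent to \eqref{closed}. Equation \eqref{closed} has at most one admissible solution.
\end{lemma}

\begin{proof}
By \eqref{expand}, inserting $\tau_0^k$ into $Q_g(y,x_I)$ multiplies it by $(y+|x_I|)^k$, and inserting $\tau_1$ multiplies it by $2g-1+|I|$. Expanding in $y$ then gives
\begin{gather}
\cor{\tau_0^k}=X^kQ,\qquad\cor{\tau_0^k\tau_1}=X^k(\chi+k)Q,\qquad\cor{\tau_1^2}=\chi(\chi+1)Q,\label{ins}\\
\cor{\tau_0\tau_2}=\chi Q+\frac1{15}\Bigl(X\Delta Q+\frac\alpha2\e^2X^3Q+(XQ)(X^2Q)\Bigr).\nn
\end{gather}
Substitution in \eqref{main} yields \eqref{closed}.

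For uniqueness we use induction on $n$ and then on $g$. The $(g,n)$ component of the right-hand side of \eqref{closed} contains only earlier functions. Note that in one variable $\Delta x^d=(4d^2-1)x^{d-1}$. For $n=1$, equation \eqref{closed} therefore reads
\beq\label{onept}
1152\,g(2g-1)\,c_g=24(5pg-3\alpha)\,c_{g-1}-p^2c_{g-2},
\eeq
with $c_g=0$ for $g<0$. This determines $c_g$ for $g\ge1$.

For $n\ge2$, the difference $\delta$ of two solutions satisfies $X\Delta\delta=5\chi(\chi-2)\delta$. Suppose that $x_1^d\,\delta_d(x_2,\dots,x_n)$ is its lowest nonzero term at $x_1=0$. The coefficient of $x_1^{d-1}$ gives $(4d^2-1)(x_2+\dots+x_n)\delta_d=0$. So $d=\frac12$, which admissibility excludes. Hence $\delta$ vanishes near $x_1=0$, and by analyticity everywhere.
\end{proof}

\section{The edge limit of GSE correlators}\label{s4}

Now let $b=1$. Put
\[
f_k(\lambda)=\Bigl(\frac{2+\lambda}4\Bigr)^k=\Bigl(1+\frac{\tilde\lambda}{2\sigma^2}\Bigr)^k,\qquad Y_k=\sum_{j=1}^Nf_k(\lambda_j).
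\]
Fix $I=\{1,\dots,n\}$ and $x_1,\dots,x_n>0$. We compute the joint moments of $Y_{k_1},\dots,Y_{k_n}$ in two ways, in the limit
\beq\label{regime}
k_a\sim2\sigma^2x_a,\qquad N\to\infty .
\eeq
The constants $c,C>0$ may depend on $x_I$, but not on $g$ or on large $N$.

\begin{lemma}\label{maps}
The sum over $g$ in \eqref{pf} converges absolutely and locally uniformly for $\operatorname{Re}x_a>0$. In the limit \eqref{regime}, the joint cumulant of $Y_{k_1},\dots,Y_{k_n}$ tends to the coefficient of $s_I$ on the right-hand side of \eqref{pf}.
\end{lemma}

\begin{proof}
We use \eqref{wick}. The term of type $(0,1)$, including the constant term of $f_k$, is $N$ times the integral of $f_k$ against the semicircle law. It equals $\frac{N4^{-k}}{k+2}\binom{2k+2}{k+1}$ and tends to $\frac12(2\pi x^3)^{-1/2}$, as required.

A map of any other type arises from a unique map without leaves by attaching plane trees at the corners. There are $\frac Li\binom i{(i-L)/2}$ ways to turn a face of degree $L$ into one of degree $i$ in this manner. Note that $\binom i{(i-L)/2}=[\zeta^L](\zeta+\zeta^{-1})^i$. The genus $g$ part of the cumulant is therefore
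\beq\label{leafless}
(-1)^{2g}\,2^\chi\sigma^{-3\chi}\sum_M\frac{\prod_ah_{k_a}(L_a)}{|\Aut M|},\qquad h_k(L):=\frac L{4^k}\binom{2k}{k+L},
\eeq
where $M$ runs over the leafless maps of type $(g,n)$ and $L_a$ are their face degrees.

We have $4^{-k}\binom{2k}k\le k^{-1/2}$ and, for $L\le k$,
\[
\binom{2k}{k+L}\Big/\binom{2k}k=\prod_{j=1}^L\Bigl(1-\frac L{k+j}\Bigr)\le e^{-L^2/2k}.
\]
These bounds and Stirling's formula give
\beq\label{hk}
h_k(L)\le\frac L{\sqrt k}e^{-L^2/2k}\le e^{-L^2/4k},\qquad
h_{k_a}(L)\to\frac{t\,e^{-t^2/2x_a}}{\sqrt{2\pi x_a}}\quad\text{if }\frac L\sigma\to t .
\eeq

If $\chi=0$, then $M$ is a cycle, say with $\ell$ edges. For type $(0,2)$ we have $L_1=L_2=\ell$ and $|\Aut M|=2\ell$. For type $(\frac12,1)$ we have $L_1=2\ell$ and $|\Aut M|=4\ell$. By \eqref{hk}, the sums \eqref{leafless} tend to $\frac{\sqrt{x_1x_2}}{4\pi(x_1+x_2)}$ and $-\frac18$, respectively. This agrees with \eqref{unst}.

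If $\chi\ge1$, erase the bivalent vertices. The sum in \eqref{leafless} becomes
\[
\sum_G\frac1{|\Aut G|}\sum_{\ell\in\ZZ_{>0}^{E(G)}}\prod_ah_{k_a}(L_a(\ell)),
\]
where $G$ runs over the finitely many maps of type $(g,n)$ with all valences at least $3$. If $G$ has $\nu$ edges, then it has $\nu-\chi$ vertices and $\chi<\nu\le3\chi$, with $\nu=3\chi$ exactly when $G$ is trivalent. By \eqref{hk}, the inner sum divided by $\sigma^\nu$ is a convergent Riemann sum. So only trivalent maps survive, and by \eqref{defV} the limit of \eqref{leafless} is $\frac12(-1)^{2g}Q_g(x_I)\prod_a\sqrt{x_a/2\pi}$.

It remains to exchange the limit with the sum over $g$. A map $G$ can be specified by the valences of its labelled vertices, a pairing of the half-edges, a twist on each edge, and the labels of the faces. Thus the sum of $1/|\Aut G|$ over the maps with $\nu$ edges is at most
\[
n!\,\frac{4^\nu\,(2\nu-1)!!\,2^\nu}{(\nu-\chi)!}\le n!\,32^\nu\chi!\le C^\chi\chi^\chi .
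\]
Since $\sum_aL_a=2|\ell|$, where $|\ell|$ is the total length, the inner sum is at most
\[
\int_{\RR_{>0}^\nu}e^{-c|\ell|^2/\sigma^2}d\ell=\Bigl(\frac\sigma{\sqrt c}\Bigr)^\nu\frac{\Gamma(1+\nu/2)}{\nu!}\le\Bigl(\frac{C\sigma}{\sqrt\nu}\Bigr)^\nu .
\]
It vanishes unless $\nu\le C\sigma^2$, because $h_k(L)=0$ for $L>k$. In that range,
\[
\sigma^{-3\chi}(C\sigma/\sqrt\nu)^\nu=C^\nu(\sqrt\nu/\sigma)^{3\chi-\nu}\,\nu^{-3\chi/2}\le C^\chi\chi^{-3\chi/2},
\]
after enlarging $C$. Hence \eqref{leafless} is bounded by $C^\chi\chi^{-\chi/2}$ uniformly in $N$. This is summable, so dominated convergence applies and $\sum_gQ_g(x_I)<\infty$ for all $x_a>0$. As $V_{g,n}\ge0$, comparison of the integrands in \eqref{defQ} gives locally uniform convergence for $\operatorname{Re}x_a>0$.
\end{proof}

\begin{lemma}\label{edge}
If the $k_a$ are multiples of $4$, then in the limit \eqref{regime} the moment $\mathbb E(Y_{k_1}\cdots Y_{k_n})$ tends to the coefficient of $s_I$ in $\tau(0)$.
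\end{lemma}

\begin{proof}
For $k=k_a$ and $R\ge1$ we have
\[
0\le f_k(\lambda)\le\begin{cases}
(cR)^{-1}f_{2k}(\lambda),&\tilde\lambda\ge R,\\
e^{-cR}f_{k/2}(\lambda),&\tilde\lambda\le-R,\ \lambda\ge-2,\\
2^{-k}f_{2k}(-\lambda),&\lambda<-2 .
\end{cases}
\]
The last line uses $(2+|\lambda|)^2\ge8|\lambda|$. By Lemma~\ref{maps}, each moment of $Y_{k/2}$, $Y_k$ and $Y_{2k}$ is bounded in $N$. Also, the ensemble is invariant under $\lambda\mapsto-\lambda$. So the part of $Y_k$ coming from $|\tilde\lambda_j|\ge R$ has $L^n$-norm at most $C(R^{-1}+2^{-k})$.

On compact sets, $f_{k_a}\to e^{x_a\tilde\lambda}$ uniformly. Insert a continuous cutoff equal to $1$ on $[-R,R]$, let $N\to\infty$, and then let $R\to\infty$. By monotone convergence the moment tends to
\[
\sum_{\{I_1,\dots,I_m\}}\int_{\RR^m}\varrho_m(\lambda)\,e^{\sum_jy_j\lambda_j}\,d\lambda,\qquad y_j=|x_{I_j}| .
\]
By \eqref{rho}, \eqref{kernel} and Schur's identity,
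\[
\varrho_m(\lambda)=\int\Phi(z)\prod_{j=1}^m\frac{-1}{4z_{2j}}\,e^{-\lambda_j(z_{2j-1}+z_{2j})}\frac{dz_{2j-1}\,dz_{2j}}{(2\pi{\rm i})^2}.
\]
As $\Phi$ is antisymmetric, $-\frac1{4z_{2j}}$ may be replaced by $\frac18\bigl(\frac1{z_{2j-1}}-\frac1{z_{2j}}\bigr)$. Choose the contours $\operatorname{Re}z_{2j-1}=\operatorname{Re}z_{2j}=y_j/2$, on which $\Phi$ is a Schwartz function. Fourier inversion gives $\int\varrho_m\,e^{\sum y_j\lambda_j}d\lambda=\J_y(\Phi)$.
\end{proof}

\section{Proof of BKP integrability}\label{s5}

For a polynomial $P$ in $\theta_1,\theta_3,\dots$, put $[P]:=P(\p_{T_1},\p_{T_3},\dots)\tau|_{T=0}$. This amounts to replacing $\Phi_T$ by $P\Phi$ in \eqref{deftau}. Let $\deg\theta_k=k$ and $B_k:=\sum_iz_i\p_{z_i}^{k+1}$.

\begin{lemma}\label{sym}
For each $P$ and each $k\ge-1$ there is a polynomial $P^{(k)}$ in $\theta_1,\theta_3,\dots$, independent of $m$, such that
\[
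B_k(P\Phi)=P^{(k)}\Phi,\qquad A_k[P]=[P^{(k)}].
\]
If $P$ is homogeneous, then $P^{(k)}=2^{-k-1}\theta_{2k+3}P+{}$terms of lower degree. In particular,
\beq\label{low}
A_{-1}[P]=[\theta_1P],\quad 2A_0[1]=[\theta_3],\quad 2A_0[\theta_3]=[\theta_3^2+6\theta_3],\quad 4A_1[1]=[\theta_5+4\theta_1^2].
\eeq
\end{lemma}

\begin{proof}
Take finitely many $T_k$ nonzero, and put $\xi(\zeta)=\zeta^3/6+\sum T_k\zeta^k$. The one-form
\[
\Omega=(2\zeta+u)\,e^{\xi(\zeta+u)-\xi(\zeta)}\prod_j\frac{(\zeta+u-z_j)(\zeta+z_j)}{(\zeta+u+z_j)(\zeta-z_j)}\,d\zeta
\]
is invariant under $\zeta\mapsto-\zeta-u$. For generic $z$ and $u$, its residues at $z_i$ and at $-z_i-u$ therefore both equal $2uz_i\,\Phi_T^{-1}e^{u\p_{z_i}}\Phi_T$. Integrating over a large circle, we get
\[
4u\sum_iz_i\frac{e^{u\p_{z_i}}\Phi_T}{\Phi_T}
=\oint\frac{d\zeta}{2\pi{\rm i}}\,(2\zeta+u)\exp\Bigl(\xi(\zeta+u)-\xi(\zeta)+2\sum_{l\,\rm odd}\frac{\theta_l}l\bigl(\zeta^{-l}-(\zeta+u)^{-l}\bigr)\Bigr).
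\]
Each Taylor coefficient in $u$ of the right-hand side is a polynomial in $T$ and the $\theta_l$, with rational coefficients independent of $m$. Take the coefficient of $u^{k+2}$, multiply by $\Phi_T$, and apply $P(\p_T)$ at $T=0$. This produces $P^{(k)}$. Its top-degree part arises when all derivatives in $B_k$ fall on $e^{\theta_3/6}$, and equals $\sum_iz_i(z_i^2/2)^{k+1}P$.

Next let $\varphi=P\Phi$, fix $j$, and write $(z,w)=(z_{2j-1},z_{2j})$, so that $z+w=y_j$. The line of integration can be moved within $\operatorname{Re}z,\operatorname{Re}w>0$. To differentiate $\J_y(\varphi)$ in $y_j$, we may thus hold $z$ fixed in the term $\varphi/z$ and hold $w$ fixed in the term $\varphi/w$. We then use
\begin{align*}
(z+w)\Bigl(\frac{\p_w^{k+1}\varphi}z-\frac{\p_z^{k+1}\varphi}w\Bigr)
={}&\Bigl(\frac1z-\frac1w\Bigr)\bigl(z\p_z^{k+1}+w\p_w^{k+1}\bigr)\varphi+2\bigl(\p_w^{k+1}-\p_z^{k+1}\bigr)\varphi .
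\end{align*}
The last operator is divisible by $\p_w-\p_z$, so that term integrates to zero along the line. Summing over $j$ gives
\[
\sum_jy_j\p_{y_j}^{k+1}\J_y(\varphi)=\J_y(B_k\varphi).
\]
On a function of the sums $y_j=|x_{I_j}|$, the operator $A_k$ acts as $\sum_jy_j\p_{y_j}^{k+1}$. Hence $A_k[P]=[P^{(k)}]$.

The first identity in \eqref{low} is clear. The next two hold because $\Psi$ is homogeneous of degree $0$. For the last, note that $z\p_z^2+w\p_w^2$ annihilates $\frac{z-w}{z+w}$, so $B_1\Psi=0$ by Schur's identity. The product formula gives $\sum_iz_i^3\p_{z_i}\Psi=2\sum_{i<j}z_iz_j\Psi$. Therefore
\[
B_1\Phi=\Bigl(2\sum_{i<j}z_iz_j+\sum_iz_i^2+\frac14\theta_5\Bigr)\Phi=\Bigl(\theta_1^2+\frac14\theta_5\Bigr)\Phi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Part (i) follows from Lemmas \ref{maps} and \ref{edge} and the relation between moments and cumulants.

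For (ii), let $\omega_y$ be the measure on pairs $(z_1,z_2)$ that defines $\J_y$ when $m=1$, and put $\omega=\sum_{J\ne\emptyset}s_J\,\omega_{|x_J|}$. Since $s_a^2=0$ and $\Phi_T$ is symmetric under permutations of the pairs,
\[
\tau(T)=\sum_{m\ge0}\frac1{m!}\int\Phi_T\,d\omega^{\otimes m}.
\]
Let $H$ be any Hirota polynomial of the BKP hierarchy. Apply it to \eqref{soliton} and take the coefficient of $a_1\cdots a_m$. With $z_J=(z_{2j-1},z_{2j})_{j\in J}$, this gives
\[
\sum_{J\sqcup J'=\{1,\dots,m\}}H(D)\,\Phi_T(z_J)\cdot\Phi_T(z_{J'})=0 .
\]
Integrate against $\omega^{\otimes m}/m!$ and sum over $m$. The coefficient of each monomial in $s$ and $T$ is a finite sum of absolutely convergent integrals. We obtain $H(D)\,\tau\cdot\tau=0$.

For (iii), every nonconstant monomial has the form $\theta_{2k+3}P$ with $k\ge-1$. By Lemma~\ref{sym}, $[\theta_{2k+3}P]$ equals $2^{k+1}A_k[P]$ plus terms of lower degree. Induction on the degree finishes the proof.
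\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemma~\ref{equiv}, it suffices to prove (i).

\smallskip
{\it The case $b=1$.} Let $F=\log\tau$, with all derivatives evaluated at $T=0$. The operators $A_k$ are derivations, because $s_Js_{J'}=0$ unless $J$ and $J'$ are disjoint. So \eqref{low} shows that $\p_{T_1}$ acts as $X$ and that
\[
F_3=2A_0F,\qquad F_{33}=(2A_0-6)F_3,\qquad F_5=4A_1F-4X^2F-4(XF)^2 .
\]
Multiplying the coefficient of $s_I$ by $\prod_{a\in I}\sqrt{x_a/2\pi}$ is an algebra automorphism. By \eqref{pf}, it sends $\frac12Q|_{\e=-1}$ to $F$. It carries the actions of $X$, $3\chi$, $\Delta$ on $Q$ to those of $X$, $2A_0$, $4A_1$ on $F$. Termwise differentiation is allowed by the locally uniform convergence in \eqref{pf}.

By Theorem~\ref{thm2}(ii), $F$ satisfies \eqref{bkp}. At $\e=-1$ this now reads
\begin{align*}
9\bigl(5\chi(\chi-2)-X\Delta\bigr)Q={}&\e^4X^6Q-\e^2X^3(15\chi+36)Q+15\e^2(X^2Q)(X^4Q)\\
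&+15(X^2Q)^3-(X^2Q)\cdot\bigl(X(45\chi+36)Q\bigr).
\end{align*}
In every term, the coefficient of $\e^{2g}s_I$ is homogeneous of degree $3g-3+|I|$. Replace $x_I$ by $t^{2/3}x_I$. Up to a common power of $t$, we get an identity of convergent power series valid for all $t>0$, in which genus $g$ contributes $t^{2g}$. So the equation holds genus by genus, that is, for formal $\e$. Multiplied by $16$, it is \eqref{closed} with $(p,q,\alpha)=(4,2,2)$. Lemma~\ref{equiv} gives \eqref{main}.

\smallskip
{\it The case $b=-\frac12$.} By \eqref{dual}, this follows from the case $b=1$ on replacing $\e$ by $-\e/2$.

\smallskip
{\it The case $b=0$.} By \cite{Ko}, the exponential $Z$ of Witten's free energy is a KdV tau-function in the times $t_d/(2d+1)!!$. By \cite{Al}, it satisfies
\[
\bigl(D_{t_0}^6-60D_{t_0}^3D_{t_1}-720D_{t_1}^2+2160D_{t_0}D_{t_2}\bigr)Z\cdot Z=0 .
\]
Divide by $2Z^2$ and compare Taylor coefficients. The intersection numbers $\langle\tau_0^2\rangle_g$, $\langle\tau_0^4\rangle_g$ and $\langle\tau_0\tau_1\rangle_g$ all vanish, so no factor with $I=\emptyset$ occurs in the nonlinear terms. The dimension constraint restores the powers of $\e$. This gives \eqref{main} with $p=q=1$ and $r=2160$.

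\smallskip
{\it No other value of $b$ is possible.} Suppose that $b\ne0$ and that \eqref{main} holds. Put $S=c_{1/2}(\sqrt{x_1}+\sqrt{x_2})$. From \eqref{Qhalf} and \eqref{ins} we find
\[
\langle\tau_0\tau_2;x_1,x_2\rangle_{1/2}=\tfrac13\bigl(S+2Q_{1/2}(x_1,x_2)\bigr).
\]
The coefficient of $\e s_1s_2$ in \eqref{main} is therefore
\[
\Bigl(\frac r3-360q\Bigr)S+\Bigl(\frac{2r}3-1440\Bigr)Q_{1/2}(x_1,x_2)=0 .
\]
The two functions are linearly independent, so $r=2160$ and $q=2$. By Lemma~\ref{equiv}, relation \eqref{onept} holds. Substitute the values \eqref{cg}. For $g=1$ we get $p=\alpha+2b^2$. For $g=\frac32$ we get
\[
9(17\alpha+30b^2)=180p-72\alpha=108\alpha+360b^2 .
\]
Thus $2b^2=\alpha=1+b$, that is, $b=1$ or $b=-\frac12$.
\end{proof}

\begin{remark}\label{remW}
The case $b=0$ of Theorem~\ref{thm1} implies Witten's conjecture in turn. The KdV tau-function singled out by the string equation obeys the Virasoro constraints \cite{DVV} and, after rescaling, the BKP equation \cite{Al}. Its $n$-point functions, completed by \eqref{unst}, are therefore an admissible solution of \eqref{closed} with $p=q=\alpha=1$. By uniqueness they equal $Q_g|_{b=0}$.
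\end{remark}

\begin{remark}
For $b=1$, relation \eqref{onept} is
\[
72\,g(2g-1)\,c_g=(30g-9)\,c_{g-1}-c_{g-2}.
\]
It is an edge counterpart of Ledoux's recursion \cite{Le}. It gives $c_1=\frac7{24}$ and $c_2=\frac{37}{1152}$, of which orientable surfaces contribute Witten's numbers $\frac1{24}$ and $\frac1{1152}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ASvM} M.~Adler, T.~Shiota, P.~van Moerbeke, Random matrices, Virasoro algebras, and noncommutative KP. Duke Math. J. {\bf 94} (1998).

\bibitem{AvM} M.~Adler, P.~van Moerbeke, Toda versus Pfaff lattice and related polynomials. Duke Math. J. {\bf 112} (2002).

\bibitem{Al} A.~Alexandrov, KdV solves BKP. Proc. Natl. Acad. Sci. USA {\bf 118} (2021); arXiv:2012.10448.

\bibitem{BBCS} J.~Baik, G.~Barraquand, I.~Corwin, T.~Suidan, Pfaffian Schur processes and last passage percolation in a half-quadrant. Ann. Probab. {\bf 46} (2018); arXiv:1606.00525.

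\bibitem{BCD} V.~Bonzom, G.~Chapuy, M.~Do{\l}\c{e}ga, Enumeration of non-oriented maps via integrability. Algebr. Comb. {\bf 5} (2022), 1363--1390.

\bibitem{BN} E.~Br\'ezin, H.~Neuberger, Multicritical points of unoriented random surfaces. Nuclear Phys. B {\bf 350} (1991).

\bibitem{BP} W.~Bryc, V.~Pierce, Duality of real and quaternionic random matrices. Electron. J. Probab. {\bf 14} (2009).

\bibitem{Ca} S.~R.~Carrell, The non-orientable map asymptotics constant $p_g$. arXiv:1406.1760.

\bibitem{CGGO} N.~K.~Chidambaram, E.~Garcia-Failde, A.~Giacchetto, K.~Osuga, Refined lattice point counting on the moduli space of Klein surfaces. arXiv:2605.09526.

\bibitem{DJKM} E.~Date, M.~Jimbo, M.~Kashiwara, T.~Miwa, Transformation groups for soliton equations IV. A new hierarchy of soliton equations of KP-type. Physica D {\bf 4} (1982).

\bibitem{DVV} R.~Dijkgraaf, H.~Verlinde, E.~Verlinde, Loop equations and Virasoro constraints in non-perturbative two-dimensional quantum gravity. Nuclear Phys. B {\bf 348} (1991).

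\bibitem{Ko} M.~Kontsevich, Intersection theory on the moduli space of curves and the matrix Airy function. Comm. Math. Phys. {\bf 147} (1992), 1--23.

\bibitem{Le} M.~Ledoux, A recursion formula for the moments of the Gaussian orthogonal ensemble. Ann. Inst. Henri Poincar\'e Probab. Stat. {\bf 45} (2009).

\bibitem{vdL} J.~van de Leur, Matrix integrals and the geometry of spinors. J. Nonlinear Math. Phys. {\bf 8} (2001).

\bibitem{LX} K.~Liu, H.~Xu, The $n$-point functions for intersection numbers on moduli spaces of curves. Adv. Theor. Math. Phys. {\bf 15} (2011).

\bibitem{MW} M.~Mulase, A.~Waldron, Duality of orthogonal and symplectic matrix integrals and quaternionic Feynman graphs. Comm. Math. Phys. {\bf 240} (2003).

\bibitem{O00} A.~Okounkov, Random matrices and random permutations. Int. Math. Res. Not. (2000).

\bibitem{O02} A.~Okounkov, Generating functions for intersection numbers on moduli spaces of curves. Int. Math. Res. Not. (2002).

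\bibitem{So} A.~Soshnikov, Universality at the edge of the spectrum in Wigner random matrices. Comm. Math. Phys. {\bf 207} (1999).

\bibitem{St} D.~Stanford, A Mirzakhani recursion for non-orientable surfaces. arXiv:2303.04049.

\bibitem{TW} C.~A.~Tracy, H.~Widom, Matrix kernels for the Gaussian orthogonal and symplectic ensembles. Ann. Inst. Fourier {\bf 55} (2005); arXiv:math-ph/0405035.

\bibitem{WL} Z.-L.~Wang, S.-H.~Li, BKP hierarchy and Pfaffian point process. arXiv:1807.02259.

\bibitem{Wi} E.~Witten, Two-dimensional gravity and intersection theory on moduli space. Surveys in Differential Geometry {\bf 1} (1991).

\bibitem{Xu} J.~Xu, Airy limit for the Jack process and topological expansion. arXiv:2609.03532.

\bibitem{Y} D.~Yang, KdV integrability in GUE correlators. arXiv:2603.24956.

\end{thebibliography}

\end{document}
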